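\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
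\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{The Weierstrass property in shifted numerical semigroups and in fixed embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H55, 20M14, 13D02, 14M25}
\keywords{Numerical semigroup, shifted family, Weierstrass semigroup, toric surface, density}

\begin{document}

\begin{abstract}
Let $M_n=\langle n,n+r_1,\dots,n+r_k\rangle$ with $0<r_1<\dots<r_k$. We prove that, for large $n$, the semigroup $M_n$ is Weierstrass if and only if $M_{n+r_k}$ is. The proof places the curve on a deformation of a toric surface, and this surface also yields a new numerical obstruction to the Weierstrass property. It follows that only an exponentially small proportion of the semigroups of width $w$ and multiplicity $n>w^2+w$ are Weierstrass. We also prove that, for every $e\geq 4$, Weierstrass and non-Weierstrass semigroups both have positive lower density among the semigroups with $e$ generators.
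\end{abstract}

\maketitle

\section*{Introduction}

A numerical semigroup $H$ is \emph{Weierstrass} if there is a point $P$ on a smooth complex projective curve $X$ such that $H$ is the set of pole orders at $P$ of the functions regular on $X\setminus\{P\}$. The problem of deciding which semigroups arise in this way goes back to Hurwitz \cite{Hu}, and Pinkham \cite{Pi} turned it into a question on graded deformations of $\C[H]$. Buchweitz \cite{Bu} found the first semigroups that are not Weierstrass, and St\"ohr and Torres obtained others from coverings, see \cite{To}. Semigroups with at most three generators are Weierstrass. Counterexamples with four generators were found only recently, by Eisenbud and Schreyer \cite{ES}.

Fix integers $0<r_1<\dots<r_k$ and consider the shifted family $M_n=\langle n,n+r_1,\dots,n+r_k\rangle$. Its study is driven by the following result, conjectured by Herzog and Srinivasan.

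\medskip
\noindent{\bf Theorem} (Vu \cite{V}). For $n\gg0$, the semigroup rings of $M_n$ and $M_{n+r_k}$ have the same Betti numbers.
\medskip

Stamate and Strazzanti \cite{SS} ask which other properties are periodic, and they treat the nearly Gorenstein and almost symmetric ones. We answer this for the Weierstrass property.

\medskip
\noindent{\bf Theorem \ref{periodic}.} For $n\gg0$, $M_n$ is Weierstrass if and only if $M_{n+r_k}$ is Weierstrass.
\medskip

Recall that the \emph{width} of a semigroup is the difference between its largest and smallest minimal generators. The theorem reduces Hurwitz's problem for all semigroups of a given width to finitely many cases. The period cannot be shortened: for $w\geq10$ and $n\gg0$, the semigroup $\langle n,n+2,n+3,\dots,n+w\rangle$ is Weierstrass exactly when $n\equiv0,1 \pmod w$, see Example \ref{elliptic}.

The idea is to write $H$ as a projection of a monoid $S\subseteq\Z^2$. If the projection is injective in low degrees, then every curve realizing $H$ lies on a deformation of $\Spec\C[S]$. Applying a vanishing theorem to the normalization of that surface, we obtain in Theorem \ref{obstruction} an inequality between two explicit counts of lattice points. For instance, it shows that $\langle n,n+1,n+3,n+4\rangle$ is not Weierstrass for any $n\geq13$. The inequality fails often enough to give two density theorems.

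\medskip
\noindent{\bf Theorem \ref{width}.} There is $\theta<1$ such that, for all large $w$ and all $n>w^2+w$, the proportion of Weierstrass semigroups among those of multiplicity $n$ and width $w$ is at most $\theta^w$.

\medskip
\noindent{\bf Theorem \ref{density}.} Let $e\geq4$. Among the numerical semigroups with $e$ minimal generators, all at most $N$, a positive proportion are Weierstrass and a positive proportion are not, as $N\to\infty$.
\medskip

Placing a curve of large genus on a surface is the classical method of Castelnuovo \cite{EH}. Pflueger \cite{Pf} used it to describe the curves realizing $\langle n,n+1,\dots,n+w\rangle$. The obstruction closest to ours is that of \cite{ES}, where a subcomplex of format $(1,4,4,1)$ in a resolution of format $(1,6,8,3)$ persists in all graded deformations for degree reasons. Lemma \ref{surface} uses the same kind of persistence, without any assumption on the format or on the number of generators. Unlike \cite{ES}, we need characteristic zero. The existence half of Theorem \ref{density} follows Komeda's method of toric embeddings \cite{Ko}.

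We do not compute the densities in Theorem \ref{density}, and the bound on $n$ in Theorem \ref{periodic} is not explicit. Our results also say nothing about the ordering by genus studied by Kaplan and Ye \cite{KY}.

\section{Preliminaries}

We work over $\C$. For a numerical semigroup $H$ we write $\C[H]\subseteq\C[\tau]$ for its semigroup ring and $g(H)$ for its number of gaps. We refer to \cite{BH} for commutative algebra.

\begin{theorem}[Pinkham {\cite[Theorem 13.9]{Pi}}, see also {\cite[Section 1]{ES}}]\label{Pinkham}
A numerical semigroup $H$ is Weierstrass if and only if there is a positively graded algebra $\cA$ with a nonzerodivisor $z$ of degree $1$ such that $\cA/(z)\cong\C[H]$ as graded algebras and $\Spec\cA/(z-1)$ is smooth.
\end{theorem}

If $(X,P)$ realizes $H$, one can take the normal ring $\cA=\bigoplus_jH^0(X,\cO_X(jP))$. Whether or not $\Spec\cA/(z-1)$ is smooth, the curve $\Proj\cA$ has a single point on $z=0$, and it is smooth there.

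\begin{notation}\label{general}\rm
Let $S\subseteq\Z^2$ be a monoid generated by vectors $v_1,\dots,v_e$ that generate the group $\Z^2$. Let $\pi:\Z^2\to\Z$ be a surjective homomorphism with all $\pi(v_i)>0$, and put $H=\pi(S)$. We call $\pi(s)$ the \emph{degree} of $s$.
\begin{itemize}[leftmargin=*]
\item $\chi^s$ is the monomial corresponding to $s\in\Z^2$, and $T$ is the polynomial ring whose variables $x_i$ map to $\chi^{v_i}$. We write $\mm$ for irrelevant maximal ideals.
\item $\overline S$ is the set of lattice points in the cone spanned by $S$.
\item $S'=S+\Z v'$ and $S''=S+\Z v''$, where $v'$ and $v''$ are generators on the two extremal rays.
\item A \emph{hole} is an element of $(S'\cap S'')\setminus S$. A \emph{void} is an element of $\Z^2\setminus(S'\cup S'')$.
\item A number $D$ is \emph{admissible} if $\pi$ is injective on $\{s\in\overline S\mid\pi(s)\leq D\}$, and $\Tor_i^T(\C[S],\C)$ vanishes in degrees $>D$ for $i=1,2$.
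\end{itemize}
\end{notation}

\begin{remark}\label{facts}\rm
(1) The \v Cech complex on $\chi^{v'},\chi^{v''}$ shows that the holes index a basis of $H^1_\mm(\C[S])$ and the voids index a basis of $H^2_\mm(\C[S])$. Since $\C[S]$ is a two-dimensional affine domain, there are finitely many holes. They lie in $\overline S$.

(2) The component of $\Tor^T_i(\C[S],\C)$ in multidegree $s$ is the reduced homology $\widetilde H_{i-1}$ of the simplicial complex $\Delta_s=\{\sigma\mid s-\sum_{j\in\sigma}v_j\in S\}$, see \cite{BH2}.

(3) Let $\cN$ be a three-dimensional, finitely generated, positively graded normal domain with $\cN_1\neq0$. Then $H^2_\mm(\cN)_{-1}=0$. This is a form of Mumford's vanishing theorem \cite{Mu}, and we recall the argument. By Demazure \cite{De}, the normal surface $W=\Proj\cN$ carries an ample $\mathbb Q$-Cartier $\mathbb Q$-divisor $\Delta$ with $H^2_\mm(\cN)_j=H^1(W,\cO_W(\lfloor j\Delta\rfloor))$. Let $f:\widetilde W\to W$ be a log resolution of $(W,\Delta)$. Then $f_*\cO(\lfloor-f^*\Delta\rfloor)=\cO_W(\lfloor-\Delta\rfloor)$, so $H^2_\mm(\cN)_{-1}$ embeds in $H^1(\widetilde W,\cO(-\lceil f^*\Delta\rceil))$. This group is zero by Serre duality and the Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{La}.
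\end{remark}

Shifted families fit into this setting as follows.

\begin{notation}\label{shifted}\rm
Let $k\geq2$ and $0=r_0<r_1<\dots<r_k=w$. Put $d=\gcd(r_1,\dots,r_k)$ and $u=w/d$. We always assume $\gcd(n,d)=1$.
\begin{itemize}[leftmargin=*]
\item $S$ is generated by $v_i=(1,r_i/d)$ for $0\leq i\leq k$. The first coordinate of a point is its \emph{level}.
\item $\pi_n(j,x)=jn+dx$. Thus $\pi_n(S)=M_n$, and $\ker\pi_n$ is generated by $\zeta_n=(-d,n)$.
\item $A$ and $B$ are the numerical semigroups generated by the $r_i/d$ and by the $u-r_i/d$, respectively. Thus $S'=\{(j,x)\mid x\in A\}$ and $S''=\{(j,x)\mid ju-x\in B\}$.
\end{itemize}
\end{notation}

\begin{remark}\label{lex}\rm
A point of $\overline S$ of level $j$ has degree between $jn$ and $j(n+w)$. Suppose $n>j_0w$, and let $s,s'\in\overline S$, where $s$ has level at most $j_0$. Then $\pi_n(s')\leq\pi_n(s)$ if and only if $s'\leq s$ lexicographically, and equal degrees force $s'=s$. In particular, admissible numbers exist for $n\gg0$.
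\end{remark}

\section{Holes and voids}

We use Notation \ref{general}, and we start by constructing the surface.

\begin{lemma}\label{surface}
Assume that an admissible $D$ exists, and let $\cA$ be as in Theorem \ref{Pinkham}. There are graded surjections $T[z]\to\cY\to\cA$ such that $\cY$ is a three-dimensional domain and $\cY\to\cA$ reduces modulo $z$ to the natural map $\C[S]\to\C[H]$.
\end{lemma}

\begin{proof}
Lifting the elements $\tau^{\pi(v_i)}$ gives a surjection $T[z]\to\cA$. Its kernel $I$ reduces modulo $z$ to the toric ideal $I_H$, and $zG\in I$ implies $G\in I$. The toric ideal $I_S$ is contained in $I_H$, and the two agree in degrees $\leq D$. Lift minimal generators $f_\nu$ of $I_S$ to homogeneous elements $F_\nu\in I$, and let $I'=(F_\nu)$. By induction on the degree, $I'$ and $I$ agree in degrees $\leq D$.

The syzygies of the $f_\nu$ are generated in degrees $\leq D$. For such a syzygy $(a_\nu)$ we have $\sum a_\nu F_\nu=zG$, with $G\in I$ of degree $<D$. Hence $G\in I'$. Thus all syzygies lift, which means that $z$ is a nonzerodivisor on $\cY=T[z]/I'$. Since $\cY/(z)=\C[S]$ is a two-dimensional domain, the graded ring $\cY$ is a three-dimensional domain.
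\end{proof}

\begin{theorem}\label{obstruction}
Let $D$ be admissible and assume that $H=\pi(S)$ is Weierstrass. Then, for every integer $0\leq j\leq D$,
\[
\#\{\text{holes of degree}\leq j\}\ \leq\ \#\{\text{voids of degree in }[0,j)\}.
\]
\end{theorem}

\begin{proof}
Take $\cA$ normal, and let $\cY$ be as in Lemma \ref{surface}. Let $\cN$ be the normalization of $\cY$, which is graded and finite over $\cY$. Put $R=\cN/z\cN$.

\medskip
{\bf Step 1: $\C[S]\subseteq R\subseteq\C[\overline S]$.} The ideal $\mathfrak p=z\cY$ is prime, so $\cY_{\mathfrak p}$ is a discrete valuation ring and $\cN_{\mathfrak p}=\cY_{\mathfrak p}$. The associated primes of $z\cN$ have height one, so they lie over $\mathfrak p$. Therefore $R$ embeds in $\cY_{\mathfrak p}/(z)$, the fraction field of $\C[S]$. The claim follows because $R$ is finite over $\C[S]$.

\medskip
{\bf Step 2: $R$ and $\C[S]$ agree in degrees $\leq D$.} Let $\mathfrak q=\ker(\cY\to\cA)$. The kernel of $\C[S]\to\C[H]$ contains no monomial, so $\C[S]$ is regular at this prime. Hence $\cY$ is regular at the prime $\mathfrak q+(z)$, and so also at $\mathfrak q$. Thus $\cN\subseteq\cY_{\mathfrak q}$. As $\cA$ is normal, $\cY\to\cA$ extends to a graded map $\cN\to\cA$. Modulo $z$ we obtain a graded map $R\to\C[H]$ extending the natural one.

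Suppose $R_i\neq0$ with $i\leq D$. By Step 1, $R_i$ is spanned by $\chi^s$, where $s$ is the only point of $\overline S$ of degree $i$. Choose $s_0\in S$ with $s+s_0\in S$. Since $\chi^{s+s_0}$ has nonzero image in $\C[H]$, so does $\chi^s$. Hence $i\in H=\pi(S)$, which forces $s\in S$.

\medskip
{\bf Step 3: the inequality.} Put $q_i=\dim H^2_\mm(\cN)_i$ and $h^p_i=\dim H^p_\mm(R)_i$. Since $\cN$ has depth at least two, multiplication by $z$ gives exact sequences
\[
0\to H^1_\mm(R)_i\to H^2_\mm(\cN)_{i-1}\to H^2_\mm(\cN)_i\to H^2_\mm(R)_i .
\]
Thus $h^1_i\leq q_{i-1}-q_i+h^2_i$ for $0\leq i<j$, and $h^1_j\leq q_{j-1}$. By Remark \ref{facts}(3) we have $q_{-1}=0$. Adding these inequalities, we get
\[
\sum_{i=0}^jh^1_i\leq\sum_{i=0}^{j-1}h^2_i .
\]
The module $R/\C[S]$ has dimension at most one and vanishes in degrees $\leq D$. So $H^2_\mm(\C[S])\to H^2_\mm(R)$ is surjective, and $H^1_\mm(\C[S])\to H^1_\mm(R)$ is injective in degrees $\leq D$. We conclude by Remark \ref{facts}(1).
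\end{proof}

For the rest of the section we use Notation \ref{shifted}.

\begin{example}\label{quartic}\rm
Let $M_n=\langle n,n+1,n+3,n+4\rangle$. Here $\C[S]$ is the coordinate ring of the rational quartic curve. Its relations have multidegrees $(2,4),(3,3),(3,6),(3,9)$, and their syzygies have multidegrees $(4,6),(4,7),(4,9),(4,10)$. Hence $D=4n+10$ is admissible for $n\geq13$. Since $A=B=\N$, all voids have negative degree, while $(1,2)$ is a hole. Therefore $M_n$ is not Weierstrass for any $n\geq13$. For $n\equiv2\pmod4$ these semigroups are almost symmetric, see \cite[Section 4]{SS}.
\end{example}

\begin{corollary}\label{levelone}
Assume $d=1$ and $n>w^2+w$. If $M_n$ is Weierstrass, then
\[
\#\big(\{x\in A\mid w-x\in B\}\setminus\{r_0,\dots,r_k\}\big)\leq g(A)+g(B).
\]
In particular, if $r_1=1$ and $r_{k-1}=w-1$, then $M_n$ is Weierstrass if and only if $k=w$.
\end{corollary}

\begin{proof}
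The curve $\Proj\C[S]\subseteq\mathbb P^k$ is integral and nondegenerate of degree $w$. By \cite{GLP}, the regularity of $\C[S]$ is at most $w-k+1\leq w-1$. So $\Tor_1$ and $\Tor_2$ live in levels $\leq w+1$, and $D=(w+1)(n+w)$ is admissible by Remark \ref{lex}.

We apply Theorem \ref{obstruction} with $j=n+w$. The left side of the statement counts the holes of level one. Let $(i,x)$ be a void with $0\leq in+x<n+w$. All gaps of $A$ and $B$ are less than $w^2<n$. If $i<0$, then $x\geq n$, so $x\in A$. If $i\geq2$, then $iw-x>n$, so $iw-x\in B$. Both cases are impossible. If $i=0$, then $x$ is a gap of $A$. If $i=1$, then $w-x$ is a gap of $B$. This proves the inequality.

If $r_1=1$ and $r_{k-1}=w-1$, then $A=B=\N$, and the inequality forces $k=w$. Conversely, $\langle n,n+1,\dots,n+w\rangle$ is Weierstrass by \cite[Theorem 1.1]{Pf}.
\end{proof}

\begin{theorem}\label{width}
There is $\theta<1$ such that, for all large $w$ and all $n>w^2+w$, the proportion of Weierstrass semigroups among those of multiplicity $n$ and width $w$ is at most $\theta^w$.
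\end{theorem}

\begin{proof}
These semigroups correspond to the subsets $\{r_1,\dots,r_{k-1}\}$ of $\{1,\dots,w-1\}$ with $\gcd(n,d)=1$. At least half of all subsets qualify, namely those containing $1$. So we may choose a subset uniformly at random.

Let $a=\lceil w/10\rceil$. An integer $y\in[a,2a)$ is the sum of at least $(a-2)/2$ disjoint pairs of positive integers. It therefore fails to be a sum of two $r_i$ with probability at most $(3/4)^{(a-2)/2}$. The same holds for the $w-r_i$. Outside an event of exponentially small probability, we thus have $d=1$, and both $A$ and $B$ contain $[a,2a)$, hence every integer $\geq a$.

In this case, if $M_n$ is Weierstrass, Corollary \ref{levelone} shows that the subset omits at most $2a\approx w/5$ integers of $[a,w-a]$. The expected number omitted is about $2w/5$. By Hoeffding's inequality, this event also has exponentially small probability.
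\end{proof}

\section{Periodicity}

We keep Notation \ref{shifted}. Fix $0\leq c<w$ with $\gcd(c,d)=1$, and let $n=c+\lambda w$. Throughout this section, the bounds implicit in $n\gg0$ depend only on $r_1,\dots,r_k$. Set
\[
E=\{(j,x)\mid x\in A,\ ju-x-c\in B\}\subseteq\overline S,\qquad E^*=\{s\in\Z^2\mid s+E\subseteq S\}.
\]
Then $\C[E]$ is a finitely generated $\C[S]$-module with dual $\C[E^*]$, and neither depends on $\lambda$. For large $j$, the set $E$ contains $(j,0)$ and $(j,ju-c)$. Set also
\[
\alpha_n=(\lambda+1)d\,v_0,\qquad\beta_n=\alpha_n+\zeta_n=\lambda d\,v_k+(0,c),\qquad\delta_n=\pi_n(\alpha_n)=(\lambda+1)dn.
\]

The first lemma is a variant of the description of the defining ideal of $\C[M_n]$ that underlies \cite{V}.

\begin{lemma}\label{kernel}
For $n\gg0$, the elements of $E^*$ of degree $\delta_n$ are exactly $\alpha_n$ and $\beta_n$. Moreover, the kernel of $\C[S]\to\C[M_n]$ is $(\chi^{\alpha_n}-\chi^{\beta_n})\,\C[E]$.
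\end{lemma}

\begin{proof}
We drop the index $n$ from $\alpha,\beta,\zeta$. Take $n$ so large that $\zeta\in S'$, that $-\zeta\in S''$, and that all holes have level less than $\lambda d$. By the definitions,
\[
E+\alpha=\{s\in S'\mid s+\zeta\in S''\}.
\]
So $E+\alpha$ and $E+\beta$ lie in $S'\cap S''$, and hence in $S$. Thus $\alpha,\beta\in E^*$. If $\alpha+i\zeta\in E^*$, then adding $(j,0)$ and $(j,ju-c)$ must give points of $\overline S$. This forces $0\leq i\leq1$.

The kernel clearly contains $(\chi^\alpha-\chi^\beta)\C[E]$. It is spanned by the binomials $\chi^s-\chi^{s+i\zeta}$ with $s,s+i\zeta\in S$ and $i\geq1$. For $0\leq h<i$ we have $s+h\zeta\in S'$ and $s+(h+1)\zeta\in S''$, that is, $s+h\zeta\in E+\alpha$. A telescoping sum gives the other inclusion.
\end{proof}

We now deform $\C[S]$ and $\C[E]$ in a way that does not refer to $n$. Fix their minimal $\Z^2$-graded free resolutions over $T$. A \emph{perturbation} of such a resolution is a complex with the same free modules, whose differential sends each basis vector $b$ to its old image plus terms of multidegree lexicographically smaller than that of $b$.

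\begin{definition}\rm
A \emph{deformed pair} $(\cO,\cM)$ consists of the cokernels $\cO$ and $\cM$ of perturbations of the resolutions of $\C[S]$ and $\C[E]$, such that $\cM$ is an $\cO$-module. It is \emph{smoothing} if $Y=\Spec\cO$ has finitely many singular points and $\Spec\cO/\phi(\cM)$ is a smooth curve for some $\phi\in\Hom_\cO(\cM,\cO)$.
\end{definition}

All multidegrees that occur lie in $\overline S$. By Remark \ref{lex}, for $n\gg0$ the words ``lexicographically smaller'' may be replaced by ``of smaller $\pi_n$-degree''. Homogenizing with a variable $z$ of degree one, we then obtain graded $T[z]$-modules $\widetilde\cO$ and $\widetilde\cM$. The element $z$ is a nonzerodivisor on them, with quotients $\C[S]$ and $\C[E]$. Conversely, any two such graded modules come from perturbations, because their minimal resolutions reduce modulo $z$ to the fixed ones.

In particular, for each $n\gg0$ a deformed pair carries filtrations with $\gr\cO=\C[S]$ and $\gr\cM=\C[E]$. So $\cO$ is a two-dimensional domain and $\cM$ is torsion-free of rank one. We filter $\cH=\Hom_\cO(\cM,\cO)$ accordingly, so that $\gr\cH\subseteq\C[E^*]$. Let $V$ be the finite-dimensional space of elements of $\cH$ of degree $\leq\delta_n$. By Lemma \ref{kernel}, the degree $\delta_n$ part of any $\phi\in V$ has the form $a\chi^{\alpha_n}+b\chi^{\beta_n}$. Let $U\subseteq V$ be the open subset where $ab\neq0$.

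\begin{lemma}\label{hom}
For $n\gg0$, the following hold for every deformed pair.
\begin{enumerate}[leftmargin=*]
\item The module $\cM$ is invertible outside a finite subset of $Y$.
\item The space $V$ contains generators $\psi_\nu$ of $\cH$ together with all the products $x_i\psi_\nu$.
\item The set $U$ is not empty. For $\phi\in U$, the element $z$ is a nonzerodivisor on $\cA_\phi=\widetilde\cO/\phi(\widetilde\cM)$, and $\cA_\phi/(z)\cong\C[M_n]$. The curves $\Proj\cA_\phi$ form a flat family over $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\C[E]$ becomes free after inverting $x_0$ or $x_k$. So $\Ext^1_{\C[S]}(\C[E],\C[S])$ has finite length $\ell$, which is independent of $n$ and of the pair. Let $\mathcal E=\Ext^1_{\widetilde\cO}(\widetilde\cM,\widetilde\cO)$. Applying $\Hom_{\widetilde\cO}(\widetilde\cM,-)$ to multiplication by $z$ on $\widetilde\cO$ gives
\[
\C[E^*]/\gr\cH\cong(0:_{\mathcal E}z),\qquad\mathcal E/z\mathcal E\hookrightarrow\Ext^1_{\C[S]}(\C[E],\C[S]).
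\]
By the graded Nakayama lemma, $\mathcal E$ is generated over $\C[z]$ by at most $\ell$ elements. Hence $\dim(0:_{\mathcal E}z)\leq\ell$, and
\begin{equation}\label{uniform}
\mm^\ell\,\C[E^*]\subseteq\gr\cH\subseteq\C[E^*].
\end{equation}
Since $\alpha_{n+w}=\alpha_n+dv_0$ and $\beta_{n+w}=\beta_n+dv_k$, it follows that $\chi^{\alpha_n},\chi^{\beta_n}\in\gr\cH$ for $n\gg0$.

(1) The initial ideal of the trace ideal $\cH(\cM)\subseteq\cO$ contains $\chi^{\alpha_n+(j,0)}$ and $\chi^{\beta_n+(j,ju-c)}$ for large $j$. These monomials lie on the two extremal rays, so the trace ideal has finite colength. Outside its zero set, $\cM$ is invertible.

(2) By \eqref{uniform}, $\gr\cH$ is generated in degrees bounded by those of a fixed finite subset of $E^*$. These degrees are $O(n)$, whereas $\delta_n$ grows quadratically in $n$. Lift these generators to $\cH$.

(3) We have seen that both monomials lie in $\gr\cH$, so $U\neq\emptyset$. For $\phi\in U$, multiplication by $a\chi^{\alpha_n}+b\chi^{\beta_n}$ is injective on $\C[E]$. Hence $z$ is a nonzerodivisor on $\cA_\phi$, and
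\[
\cA_\phi/(z)=\C[S]/(a\chi^{\alpha_n}+b\chi^{\beta_n})\C[E].
\]
After rescaling by a torus element, this is $\C[M_n]$ by Lemma \ref{kernel}. The Hilbert function of $\cA_\phi$ is constant on $U$, which gives flatness.
\end{proof}

\begin{theorem}\label{periodic}
For $n\gg0$ with $n\equiv c\pmod w$, the semigroup $M_n$ is Weierstrass if and only if a smoothing deformed pair exists. In particular, for $n\gg0$, $M_n$ is Weierstrass if and only if $M_{n+r_k}$ is.
\end{theorem}

\begin{proof}
The existence of a smoothing pair depends on $c$ but not on $n$, so it suffices to prove the first statement.

\medskip
{\bf Necessity.} Let $\cY\to\cA$ be as in Lemma \ref{surface}, with kernel $\mathcal J$. Since $z$ is a nonzerodivisor on $\cA$, Lemma \ref{kernel} gives $\mathcal J/z\mathcal J\cong\C[E](-\delta_n)$. Setting $z=1$ in $\cY$ and $\mathcal J$, we get a deformed pair $(\cO,\cM)$. The inclusion $\phi_0:\cM\to\cO$ belongs to $U$, and $\cA_{\phi_0}=\cA$.

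It remains to show that $Y$ has finitely many singular points. The curve $\Proj\cA_{\phi_0}$ is smooth, so by Lemma \ref{hom}(3) the same holds for general $\phi\in U$. Suppose that the singular locus of $Y$ contains an irreducible curve $\Sigma$. Let $\Sigma^\circ$ be the dense open part of $\Sigma$ along which $\cM$ is invertible. By Lemma \ref{hom}(2), the linear system $V$ defines a nonconstant morphism from $\Sigma^\circ$ to projective space. Hence a general $\phi\in V$ vanishes at some point $y\in\Sigma^\circ$. Near $y$, the curve $\Spec\cO/\phi(\cM)$ is a Cartier divisor on $Y$ through a singular point of $Y$. It is therefore singular at $y$, a contradiction.

\medskip
{\bf Sufficiency.} Let $(\cO,\cM)$ be smoothing, and let $\phi_0\in\cH$ define a smooth curve. Let $Z$ be the finite set of points where $Y$ is singular or $\cM$ is not invertible. On $Y\setminus Z$ the system $V$ has no base points. By Bertini's theorem, $\Spec\cO/\phi(\cM)$ is smooth away from $Z$ for general $\phi\in U$.

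Let $y\in Z$, with maximal ideal $\mm_y$, and consider the condition
\begin{equation}\label{local}
\dim_\C\cO/(\mm_y^2+\phi(\cM))\leq2.
\end{equation}
For a curve, this says that it either misses $y$ or is smooth at $y$. The condition is open, it depends only on the class of $\phi$ in $\cH/\mm_y^2\cH$, and $\phi_0$ satisfies it. By Lemma \ref{hom}(2), the map $V\to\cH/\mm_y^2\cH$ is surjective. So a general $\phi\in U$ satisfies \eqref{local} at every $y\in Z$. For such $\phi$, the curve $\Spec\cA_\phi/(z-1)$ is smooth, and $M_n$ is Weierstrass by Theorem \ref{Pinkham}.
\end{proof}

The next example shows that the minimal period can be $r_k$. It also shows that $M_n$ may fail to be Weierstrass when there are no holes.

\begin{example}\label{elliptic}\rm
Let $w\geq10$ and $M_n=\langle n,n+2,n+3,\dots,n+w\rangle$. We claim that, for $n\gg0$, $M_n$ is Weierstrass if and only if $n\equiv0,1\pmod w$.

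Here $A=\langle2,3\rangle$, $B=\N$, and $S=\{(j,x)\mid x\in A,\ x\leq jw\}$. So $\C[S]$ is Cohen--Macaulay, with $h$-vector $(1,w-2,1)$ for the grading by level. For a point $Q$ on an elliptic curve $\Gamma$, put
\[
\cO=\bigoplus_jH^0(\Gamma,jwQ),\qquad\cM=\bigoplus_jH^0(\Gamma,(jw-c)Q).
\]
Filtering each summand by pole order shows that this is a deformed pair, and $Y$ is singular only at its vertex. For $c=0$, multiplication by $x_0-1$ defines the smooth curve $\Gamma\setminus\{Q\}$. For $c=1$, the inclusion defines a line. So the pair is smoothing in both cases.

Conversely, let $(X,P)$ realize $M_n$, and let $Y\supseteq X\setminus\{P\}$ be the surface from the proof of Theorem \ref{periodic}. Homogenize the perturbed resolution by level. Setting the new variable to zero gives another perturbation, whose cokernel is a domain. It follows that the closure $\overline Y\subseteq\mathbb P^w$ is arithmetically Cohen--Macaulay with $h$-vector $(1,w-2,1)$, and that its section at infinity is integral. Thus $\overline Y$ has isolated singularities and is normal. By \cite[Theorem 4.4]{St} it is Gorenstein, with $\omega_{\overline Y}=\cO_{\overline Y}(-1)$.

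A normal Gorenstein surface anticanonically embedded with degree $w\geq10$ is a cone over an elliptic normal curve \cite{HW}. Its vertex is not at infinity, since that section is integral. The closure of $X\setminus\{P\}$ has degree $n+w$, and its multiplicity $\mu$ at the vertex is $0$ or $1$. Projecting from the vertex gives $n+w-\mu\equiv0\pmod w$, as claimed.
\end{example}

\section{Fixed embedding dimension}

Fix $e\geq4$. Let $\be_1,\dots,\be_e$ be the unit vectors and $\mathbf 1$ their sum. Let $\cU$ be a nonempty open set of real $(e-1)\times e$ matrices, each with kernel spanned by a vector with positive entries. We say that $H=\langle n_1,\dots,n_e\rangle$ has \emph{shape} $t\,\cU$ if the lattice $L=\{l\in\Z^e\mid\sum l_in_i=0\}$ has a basis given by the rows of a matrix in $t\,\cU$.

\begin{lemma}\label{count}
There are $\kappa,\kappa'>0$ such that, for $N\gg0$, at least $\kappa N^e$ numerical semigroups have embedding dimension $e$, minimal generators at most $N$, and shape $t\,\cU$ with $t=\kappa'N^{1/(e-1)}$.
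\end{lemma}

\begin{proof}
Choose a closed box $\mathcal B\subseteq\cU$ with nonempty interior, so small that no two of its points are equivalent under $\mathrm{GL}_{e-1}(\Z)$. The dilate $t\mathcal B$ contains $\asymp t^{e(e-1)}$ integer matrices. The matrices of rank less than $e-1$ form a subscheme of codimension two. So by Ekedahl's sieve \cite[Theorem 3.3]{Bh}, the proportion with coprime maximal minors tends to $\prod_p\prod_{j=2}^e(1-p^{-j})>0$.

For such a matrix, the absolute values $n_1,\dots,n_e$ of the maximal minors are $\asymp t^{e-1}$, and the rows form a basis of $L$. Different matrices give different vectors $(n_i)$. A redundant generator would give a nonzero vector of $L$ of bounded length, whereas these vectors have length at least a constant times $t$. Finally, each semigroup is counted at most $e!$ times.
\end{proof}

We first find a shape that is always Weierstrass. The toric variety in the proof is the Lawrence variety of a complete graph, as in \cite{MS}.

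\begin{proposition}\label{yes}
Let $\cU$ be a small neighbourhood of the matrix with rows $e\,\be_i-\mathbf 1$, for $1\leq i<e$. Every numerical semigroup $H$ of shape $t\,\cU$, with $t>0$, is Weierstrass.
\end{proposition}

\begin{proof}
Append to the basis matrix the negative of the sum of its rows. The resulting square matrix has zero column sums and negative off-diagonal entries $-a_{ij}$. So $L$ consists of the vectors $l$ with $l_j=\sum_{i\neq j}a_{ij}(m_j-m_i)$, for $m\in\Z^e$.

Let $W\subseteq\mathbb A^{e(e-1)}$, with coordinates $y_{ij}$ for $i\neq j$, be the toric variety of the primitive lattice $\{(m_j-m_i)_{ij}\mid m\in\Z^e\}$. It has codimension $e-1$, and its ideal is homogeneous for $\deg y_{ij}=a_{ij}n_j$. If integers $p_{ij}$ satisfy $p_{ij}+m_j-m_i\geq0$ for some real vector $m$, then they do so for $\lfloor m\rfloor$. Hence the monoid of $W$ is saturated, so $W$ is normal and Cohen--Macaulay.

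Consider the morphism
\[
\Phi:W\times\mathbb A^e\to\mathbb A^{e(e-1)},\qquad(y,x)\mapsto(y_{ij}-x_j^{a_{ij}}),
\]
and regard $\Phi^{-1}(0)$ as a subscheme of $\mathbb A^e$. On the torus it is defined by $x^l=1$ for $l\in L$, so it agrees there with the monomial curve of $H$. It also satisfies $x_i^{\sum_ha_{hi}}=\prod_{h\neq i}x_h^{a_{ih}}$ for every $i$, so its only point outside the torus is the origin. Thus $\Phi^{-1}(0)$ has the expected dimension one, and the components of $\Phi$ form a regular sequence. Being Cohen--Macaulay and generically reduced, $\Phi^{-1}(0)$ equals $\Spec\C[H]$.

The singular locus of $W\times\mathbb A^e$ has dimension less than $e(e-1)$. By generic smoothness, $\Phi^{-1}(\gamma)$ is smooth for general $\gamma=(\gamma_{ij})$. The equations $y_{ij}=x_j^{a_{ij}}+\gamma_{ij}z^{a_{ij}n_j}$ in $W\times\mathbb A^{e+1}$ now define an algebra $\cA$ as in Theorem \ref{Pinkham}.
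\end{proof}

\begin{proposition}\label{no}
There is a set $\cU$ such that, for $t\gg0$, no numerical semigroup of shape $t\,\cU$ is Weierstrass.
\end{proposition}

\begin{proof}
We start from a monoid with many holes and few voids, and show that this feature survives rescaling and perturbing its lattice of relations.

\medskip
{\bf Step 1: the model.} Send $\be_1,\dots,\be_e$ to
\[
(1,0),\ (1,w),\ (1,1),\ (1,w-1),\ \dots,\ (1,w-1).
\]
Let $S_0\subseteq\Z^2$ be the image of $\N^e$, and let $b_1,\dots,b_{e-2}$ be a basis of the kernel $\Lambda_0\subseteq\Z^e$. Here $S_0'=\{(j,x)\mid x\geq0\}$ and $S_0''=\{(j,x)\mid x\leq jw\}$. The monoid $S_0$ has at most $(j+1)^2$ elements of level $j$, because $\{0,1,w-1,w\}=\{0,1\}+\{0,w-1\}$. So the number $p$ of holes of level $\leq2e$ is at least $e(2e+1)w-O_e(1)$. All voids have negative level, and $iw-1$ of them have level $-i$. So the number $q$ of voids of level $\geq-e$ is less than $e(e+1)w/2$. Fix $w$ so that $p>q$.

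Let $\cU$ be the $\varepsilon$-neighbourhood of the matrix with rows $b_1,\dots,b_{e-2},K(\be_1-\be_2)$, whose kernel is $\R\mathbf 1$. We will choose $K$ first and then take $\varepsilon$ small. Let $H$ have shape $t\,\cU$, with $t\geq1$ and basis $tb_1',\dots,tb'_{e-1}$. Let $\Lambda$ be the lattice spanned by $b'_1,\dots,b'_{e-2}$. The image $S$ of $\N^e$ in $\Z^e/t\Lambda\cong\Z^2$ projects onto $H$, as in Notation \ref{general}. We rescale, and represent the points of $\Z^e/t\Lambda$ by vectors $y\in t^{-1}\Z^e$ modulo $\Lambda$.

Let $\mu',\mu''$ be the linear forms vanishing on $\Lambda$ with $\mu'(\be_1)=\mu''(\be_2)=0$ and $\mu'(\be_2)=\mu''(\be_1)=w$. For small $\varepsilon$, their values on the other $\be_i$ lie in $[1/2,w]$. So the first two generators span the extremal rays. The monoids $S$, $S'$, $S''$ are cut out by $O+\Lambda$, $O'+\Lambda$, $O''+\Lambda$, where
\[
O=\R_{\geq0}^e,\qquad O'=O+\R\be_1,\qquad O''=O+\R\be_2.
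\]
We rescale the degree to $\deg y=\sum n_iy_i/n_1=(\mu''(y)+(n_2/n_1)\mu'(y))/w$. For fixed $K$, the ratios $n_i/n_1$ tend to $1$ as $\varepsilon\to0$.

\medskip
{\bf Step 2: an admissible degree.} There is a constant $C_1$, independent of $K$, $t$ and small $\varepsilon$, with these properties:
\begin{itemize}[leftmargin=*]
\item if $\mu'(y)\geq C_1$, then $y\in O'+\Lambda$, and likewise for $\mu''$ and $O''$;
\item if both inequalities hold, then $y\in\mathbf 1+O+\Lambda$.
\end{itemize}
To see this, fix $a$ so that $a-1$ exceeds the diameter of a fundamental cell of $\Lambda$, and write $y\equiv a\mathbf 1+a_1\be_1+a_2\be_2$ modulo $\R\Lambda$. Then $a_2\geq0$ when $\mu'(y)$ is large, and $a_1\geq0$ when $\mu''(y)$ is large.

If both $\mu'(y)$ and $\mu''(y)$ are at least $C_1$, the complex $\Delta_y$ of Remark \ref{facts}(2) is a full simplex. If $\mu'(y)<C_1$ and $\mu''(y)>2wC_1$, then every representative of $y$ in $O$ has positive first coordinate, so $\Delta_y$ is a cone or has no faces. The same holds with the two forms exchanged. Hence $\Tor^T(\C[S],\C)$ lives where $\mu',\mu''\leq2wC_1$, and so in degrees at most $C_2=\max\{6C_1,3e+1\}$.

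Points of $\overline S$ of degree $\leq C_2$ satisfy $0\leq\mu'\leq2wC_2$. Two points of equal degree differ by an integer multiple of $b'_{e-1}$, and $|\mu'(b'_{e-1})|\to Kw$ as $\varepsilon\to0$. Thus $C_2$ is admissible if $K=3C_2$ and $\varepsilon$ is small.

\medskip
{\bf Step 3: counting.} Voids satisfy $\mu',\mu''<C_1$. So those of nonnegative degree have representatives in a fixed compact set $\mathcal Q\subseteq\R^e$. Choose representatives $h\in\Z^e$ for the $p$ holes and the $q$ voids of Step 1, and enlarge $\mathcal Q$ to contain the cubes $h+[0,1]^e$.

Suppose $y\in\mathcal Q$, $l\in\Lambda$ and $y+l\in O'$. Then $l$ is uniformly bounded: the equation $\mu'(l)=0$ bounds $l_2,\dots,l_e$, and then $\mu''(l)=0$ bounds $l_1$. The same holds for $O''$ and $O$. So only finitely many integer combinations of the $b_i'$ matter.

Fix $\eta>0$, and call $y$ \emph{central} if all its coordinates are at distance at least $\eta$ from $\Z$. If $\varepsilon$ is small compared with $\eta$, a central $y\in\mathcal Q$ lies in $O+\Lambda$ if and only if $\lfloor y\rfloor\in O+\Lambda_0$, and likewise for $O'$ and $O''$. In other words, $y$ is a hole or a void of $S$ exactly when $\lfloor y\rfloor$ represents a hole or a void of $S_0$.

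The central points in the $p$ hole cubes are therefore holes of degree at most $3e+1$. They are distinct modulo $\Lambda$, since a bounded element of $\Lambda$ is much closer than $\eta$ to the corresponding element of $\Lambda_0$. This gives at least $\big(p(1-2\eta)^e-o(1)\big)t^e$ holes of degree $\leq C_2$, as $t\to\infty$.

Now let $y\in\mathcal Q$ be a central void of nonnegative degree. Then $\sum y_i\geq-1$, so $\lfloor y\rfloor$ represents a void of $S_0$ of level at least $-e$. Hence $y$ is congruent modulo $\Lambda$ to a point in one of the $q$ void cubes. Moreover, $\mathcal Q$ contains at most $(O(\eta)+o(1))t^e$ points of $t^{-1}\Z^e$ that are not central. So there are at most $(q+O(\eta)+o(1))t^e$ voids of nonnegative degree.

Since $p>q$, the inequality of Theorem \ref{obstruction} fails when $\eta$ is small and $t\gg0$.
\end{proof}

At most $N^e$ semigroups have $e$ minimal generators all at most $N$. So Lemma \ref{count} and Propositions \ref{yes} and \ref{no} give our last result.

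\begin{theorem}\label{density}
Let $e\geq4$. There is $\kappa_e>0$ such that, for $N\gg0$, among the numerical semigroups with $e$ minimal generators, all at most $N$, the proportion of Weierstrass semigroups lies between $\kappa_e$ and $1-\kappa_e$.
\end{theorem}

The hypothesis $e\geq4$ is necessary, since the proportion is $1$ for $e\leq3$. Our obstruction only applies when the lattice of relations has a short sublattice of corank one, so it does not settle the following.

\begin{question}\rm
Does the proportion in Theorem \ref{density} converge as $N\to\infty$? If so, does the limit tend to $0$ as $e\to\infty$?
\end{question}

\end{document}
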